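\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The mean square of the singular series tail]{An Elementary Evaluation of the Mean Square of the Singular Series Tail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the formula of Goldston, Ziegler Hunts and Ngotiaoco for the weighted mean square of the tail of the prime-pair singular series.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

In 1922 Hardy and Littlewood \cite{HL} predicted how often two primes differ by a given even number $k$, and how often two primes add up to $k$. Both predictions contain the singular series
\begin{equation}\label{series}
\mathfrak{S}(k)=\sum_{q=1}^\infty\frac{\mu(q)^2}{\phi(q)^2}c_q(k),
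\qquad\text{where}\quad
c_q(k)=\sum_{\substack{1\le a\le q\\ (a,q)=1}}e^{2\pi i ak/q}.
\end{equation}
The Ramanujan sum $c_q(k)$ is even in $k$ and multiplicative in $q$. At a prime $p$ it equals $p-1$ if $p\mid k$ and $-1$ otherwise, so \eqref{series} converges absolutely for each $k\ge1$. The circle method produces only the terms with $q$ up to some level $y$, and one then has to control the tail
\[
\widetilde{\mathfrak{S}}_y(k)=\sum_{q>y}\frac{\mu(q)^2}{\phi(q)^2}c_q(k).
\]

Montgomery and Vaughan \cite{MV73} bounded the tail for individual $k$, and Goldston \cite{G92} proved that $\sum_{k\le N}\widetilde{\mathfrak{S}}_y(k)^2\ll Ny^{-2}\log N$. Goldston, Ziegler Hunts and Ngotiaoco \cite{GZN} then found an asymptotic formula, with lower order terms, for
\[
S:=\sum_{k\le N}(N-k)^2\,\widetilde{\mathfrak{S}}_y(k)^2 .
\]
We prove their formula in the following form.

\begin{theorem}\label{main}
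There is an absolute constant $C$ such that, for $1\le y\le\sqrt N$,
\begin{equation}\label{formula}
\begin{split}
S=\mathcal{T}(y)\frac{N^3}{3}&-\frac14N^2\Big(\log\frac N{y^2}\Big)^2+cN^2\log\frac N{y^2}\\
&+CN^2+O(Ny^2)+O\Big(\frac{N^2}{\sqrt y}\log(2N)\Big),
\end{split}
\end{equation}
where
\[
\mathcal{T}(y)=\sum_{q>y}\frac{\mu(q)^2}{\phi(q)^3},\qquad
c=\frac34-\frac12\log2\pi+\frac12\sum_p\frac{(p-2)\log p}{p(p-1)^2}.
\]
\end{theorem}

Replacing $CN^2+O(Ny^2)$ by $O(N^2)$ gives exactly Theorem 2 of \cite{GZN}, the main result of that paper. That a term $CN^2$ can be isolated is already remarked there.

The proof in \cite{GZN} writes the tail as the full series minus a partial sum, squares, and evaluates three separate means. This takes two contour integrations, a theorem of Vaughan \cite{V} which averages $\mathfrak S$ over the multiples of an integer, and an estimate of Hildebrand \cite{Hil} for sums of $\mu(q)^2/\phi(q)$ with a coprimality condition. The quantity $\log(N/y^2)$ appears only when the three answers are added.

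Here the tail is kept whole. An exact identity removes the term $\mathcal T(y)N^3/3$, and one convolution reduces the remainder to a double sum over squarefree numbers, which we replace by an integral. That integral involves $N$ and $y$ only through $N/y^2$. The only asymptotic results we quote for Theorem \ref{main} are Stirling's formula $\log J!=J\log J-J+\frac12\log(2\pi J)+o(1)$ and the elementary estimate
\begin{equation}\label{sqfree}
\Delta(x):=\sum_{m\le x}\mu(m)^2-\kappa x\ll\sqrt x\qquad(x>0),\qquad
\kappa:=\prod_p\Big(1-\frac1{p^2}\Big);
\end{equation}
see \cite[Theorem 2.2]{MV07}, the case $x<1$ being trivial.

The ingredients have precedents. Our first step, which reduces the sum over $k$ to sums over the multiples of an integer, is also taken in Sections 3 and 8 of \cite{GZN}. The leading term comes from Carmichael's orthogonality relation \cite{Car}, as in the general Parseval formulas of Coppola, Murty and Saha \cite{CMS}. The convolution method is classical; see T\'oth \cite{T} for functions of several variables. Our factorization is a three-variable relative of the removal of $\zeta(s+1)^2$ from a Dirichlet series in \cite[Section 6]{GZN}, and of $\zeta(s+1)/\zeta(2s+2)$ in Vaughan \cite{V} and Goldston and Suriajaya \cite{GS}. The two extra variables carry the truncation at $y$. (The paper \cite{GS} also refers to related work of Ge and Liu on the square of the singular series, which we have not seen.)

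The hypothesis $y\le\sqrt N$ is needed only in our last step. By adding the prime number theorem we can therefore treat part of the range left open in \cite{GZN}. This supplement plays no role in the proof of Theorem \ref{main}.

\begin{theorem}\label{beyond}
If $N\to\infty$, $y/\sqrt N\to\infty$ and $y=o\big((N/\log N)^{2/3}\big)$, then $S\sim\mathcal T(y)N^3/3$.
\end{theorem}

{\it Notation.} Summation variables are positive integers unless otherwise indicated, $p$ is a prime, and $\{x\}$ is the fractional part of $x$. Implied constants are absolute. A function $f(q,r,\ell)$ with $f(1,1,1)=1$ is multiplicative if it is the product over $p$ of the values $f(p^i,p^j,p^k)$, where $p^i\|q$, $p^j\|r$, $p^k\|\ell$. It is determined by its local factors, the formal series $\sum_{i,j,k\ge0}f(p^i,p^j,p^k)X^iY^jZ^k$. Dirichlet convolution corresponds to multiplication of local factors. We use the same language for two variables.

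\section{Lemmas}

The weight $(N-k)^2$ enters only through the function
\begin{equation}\label{rho}
\rho(t):=\sum_{j\le1/t}(1-jt)^2-\frac1{3t}\qquad(t>0),
\end{equation}
which is continuously differentiable, and its integrals
\[
\rho_1(t):=\int_t^\infty\rho(u)\,\frac{du}u,\qquad
\rho_2(t):=\int_t^\infty\rho_1(u)\,\frac{du}u .
\]
All three functions equal $-1/(3t)$ when $t\ge1$.

\begin{lemma}\label{weight}
For $t>0$ we have
\begin{equation}\label{rhobound}
|\rho(t)|+t|\rho'(t)|\ll\frac1{1+t}.
\end{equation}
For $0<t\le1$ we have, with $\alpha=\frac34-\frac12\log2\pi$ and some constant $\beta$,
\begin{equation}\label{rho2}
\rho_2(t)=-\frac14\Big(\log\frac1t\Big)^2+\alpha\log\frac1t+\beta+O(t).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $t\le1$. The Bernoulli polynomial $B(x)=x^3-\frac32x^2+\frac12x$ satisfies $B(x+1)-B(x)=3x^2$, so that $3\sum_{j\le x}(x-j)^2=B(x)-B(\{x\})$. Taking $x=1/t$ gives
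\[
\rho(t)=-\frac12+\frac t6-\frac{t^2}3B(\{1/t\}).
\]
Hence $\rho(t)=-\frac12+O(t)$ and $\rho'(t)\ll1$, which proves \eqref{rhobound}. One integration gives $\rho_1(t)=-\frac12\log\frac1t+\alpha+O(t)$ for some constant $\alpha$, and a second gives \eqref{rho2}. To find $\alpha$, let $J$ be a positive integer and integrate \eqref{rho} term by term:
\[
\rho_1(1/J)=\sum_{j\le J}\int_{j/J}^1\frac{(1-u)^2}u\,du-\frac J3
=\log\frac{J^J}{J!}-J+\frac34-\frac1{12J}.
\]
By Stirling's formula this is $-\frac12\log J+\frac34-\frac12\log2\pi+o(1)$ as $J\to\infty$.
\end{proof}

\begin{lemma}\label{double}
For all $U,V,t>0$ we have
\[
\begin{split}
\sum_{m>U}\sum_{n>V}\frac{\mu(m)^2\mu(n)^2}{mn}\rho(mnt)
=\kappa^2\rho_2(UVt)&+O\Big(\frac1{\sqrt V}\log\Big(2+\frac1{Vt}\Big)\Big)\\
&+O\Big(\frac1{\sqrt U}\log\Big(1+\frac1{UVt}\Big)\Big).
\end{split}
\]
\end{lemma}

\begin{proof}
Let $\eta(v)=\rho(vt)/v$. For $v\ge V$, \eqref{rhobound} gives $|\eta(v)|+v|\eta'(v)|\ll v^{-1}(1+Vt)^{-1}$. By partial summation and \eqref{sqfree},
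\begin{equation}\label{single}
\begin{split}
\sum_{n>V}\frac{\mu(n)^2}n\rho(nt)-\kappa\int_V^\infty\rho(vt)\,\frac{dv}v
&=-\Delta(V)\eta(V)-\int_V^\infty\Delta(v)\eta'(v)\,dv\\
&\ll\frac1{\sqrt V\,(1+Vt)}.
\end{split}
\end{equation}
Applying this with $mt$ in place of $t$, we find that the double sum is
\[
\kappa\int_V^\infty\sum_{m>U}\frac{\mu(m)^2}m\rho(mvt)\,\frac{dv}v
+O\Big(\frac1{\sqrt V}\sum_{m}\frac1{m(1+mVt)}\Big).
\]
(All sums and integrals converge absolutely by \eqref{rhobound}.) A second use of \eqref{single}, now for the sum over $m$, turns the first term into
\[
\kappa^2\int_V^\infty\rho_1(Uvt)\,\frac{dv}v
+O\Big(\frac1{\sqrt U}\int_V^\infty\frac{dv}{v(1+Uvt)}\Big).
\]
The main term is $\kappa^2\rho_2(UVt)$. Both errors have the stated size, since $\int_1^\infty\frac{du}{u(1+ux)}=\log(1+\frac1x)$ for $x>0$.
\end{proof}

\section{Starting the proof of Theorem \ref{main}}

In this section and the next, $N\ge1$ and $y\ge1$ are arbitrary. Let $f(q,r,\ell)$ be the multiplicative function with local factors
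\begin{equation}\label{F}
F_p(X,Y,Z)=1+\frac{pZ-1}{(p-1)^2}(X+Y)+\frac{1+p(p-2)Z}{(p-1)^4}XY .
\end{equation}
Then $\sum_{q,r,\ell}|f(q,r,\ell)|/\ell=\prod_p(1+O(p^{-2}))<\infty$, and
\begin{align}
\sum_{\ell\mid k}f(q,r,\ell)&=\frac{\mu(q)^2\mu(r)^2}{\phi(q)^2\phi(r)^2}c_q(k)c_r(k),\label{product}\\
\sum_{\ell}\frac{f(q,r,\ell)}{\ell}&=
\begin{cases}\mu(q)^2/\phi(q)^3&\text{if }q=r,\\0&\text{if }q\ne r.\end{cases}\label{orth}
\end{align}
Indeed, each side is multiplicative in $(q,r)$, so it suffices to compare local factors. Let $\delta=1$ if $p\mid k$ and $\delta=0$ otherwise. Since $c_p(k)=p\delta-1$ and $c_p(k)^2=1+p(p-2)\delta$, both sides of \eqref{product} have local factor $F_p(X,Y,\delta)$. Both sides of \eqref{orth} have local factor $F_p(X,Y,1/p)=1+XY/(p-1)^3$.

By the definition of $\rho$,
\[
\sum_{\substack{k\le N\\ \ell\mid k}}(N-k)^2=\frac{N^3}{3\ell}+N^2\rho\Big(\frac\ell N\Big).
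\]
We multiply by $f(q,r,\ell)$ and sum over $q,r>y$ and all $\ell$. The series converge absolutely because $\rho(t)\ll1/t$, and \eqref{product} and \eqref{orth} give the identity
\begin{equation}\label{identity}
S=\mathcal T(y)\frac{N^3}3+N^2E,\qquad
E:=\sum_{q,r>y}\sum_\ell f(q,r,\ell)\rho\Big(\frac\ell N\Big).
\end{equation}

\section{The sum $E$}

We compare $F_p$ with
\[
G_p(X,Y,Z)=\Big(1+\frac{XZ}p\Big)\Big(1+\frac{YZ}p\Big).
\]
This is the local factor of the function which equals $\mu(m)^2\mu(n)^2/(mn)$ at each triple $(m,n,mn)$ and vanishes at all other triples. If $h(a,b,d)$ is the multiplicative function with local factors $F_p/G_p$, then
\begin{equation}\label{conv}
f(q,r,\ell)=\sum_{\substack{am=q,\ bn=r\\ dmn=\ell}}h(a,b,d)\frac{\mu(m)^2\mu(n)^2}{mn}.
\end{equation}

We need two facts about $h$. First, every monomial $X^iY^jZ^k$ in $F_p$ and in $1/G_p$ has $k\le i+j$, and so
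\begin{equation}\label{support}
h(a,b,d)=0\quad\text{unless}\quad d\mid ab.
\end{equation}
Second,
\begin{equation}\label{small}
\sum_{a,b,d}|h(a,b,d)|\,(\sqrt a+\sqrt b\,)(ab)^{1/6}<\infty.
\end{equation}
To see this, write $F_p/G_p=1+(F_p-G_p)/G_p$. Since $p/(p-1)^2=1/p+O(p^{-2})$, the difference $F_p-G_p$ is a combination of $X$, $Y$, $XZ$, $YZ$, $XY$, $XYZ$ and $XYZ^2$ with coefficients $O(p^{-2})$. At $(X,Y,Z)=(p^{2/3},p^{1/6},1)$ each of these monomials is at most $p^{5/6}$. Expanding $1/G_p$ in geometric series, we get
\[
\sum_{a,b,d}|h(a,b,d)|a^{2/3}b^{1/6}
=\prod_p\Big(1+O\Big(\frac{p^{-7/6}}{(1-p^{-1/3})(1-p^{-5/6})}\Big)\Big)<\infty,
\]
and \eqref{small} follows by the symmetry in $a$ and $b$.

Now insert \eqref{conv} into the definition of $E$. The result is the absolutely convergent sum
\[
E=\sum_{a,b,d}h(a,b,d)\sum_{m>y/a}\ \sum_{n>y/b}\frac{\mu(m)^2\mu(n)^2}{mn}\rho\Big(\frac{dmn}N\Big).
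\]
We apply Lemma \ref{double} with $U=y/a$, $V=y/b$ and $t=d/N$. Both $1/(Vt)$ and $1/(UVt)$ are at most $Nab$, so the error in the lemma is
\[
\ll\frac{\sqrt a+\sqrt b}{\sqrt y}\log(2Nab)\ll(\sqrt a+\sqrt b\,)(ab)^{1/6}\,\frac{\log(2N)}{\sqrt y}.
\]
Hence, by \eqref{small},
\begin{equation}\label{E}
E=\kappa^2\sum_{a,b,d}h(a,b,d)\,\rho_2\Big(\frac{y^2}N\cdot\frac d{ab}\Big)+O\Big(\frac{\log(2N)}{\sqrt y}\Big).
\end{equation}

\section{Completion of the proof of Theorem \ref{main}}

Suppose now that $y\le\sqrt N$, and write $L=\log(N/y^2)$ and $\lambda=\log(ab/d)$. By \eqref{support} only terms with $\lambda\ge0$ occur in \eqref{E}, and for these Lemma \ref{weight} gives
\begin{equation}\label{quadratic}
\rho_2\Big(\frac{y^2}N\cdot\frac d{ab}\Big)=-\frac14(L+\lambda)^2+\alpha(L+\lambda)+\beta+O\Big(\frac{y^2}N\Big).
\end{equation}
It remains to sum the powers of $\lambda$ against $h$. We have $\kappa^2\sum h(a,b,d)\lambda^j=D^{(j)}(0)$, where
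\[
D(z):=\kappa^2\sum_{a,b,d}h(a,b,d)\Big(\frac{ab}d\Big)^z .
\]
By \eqref{support} and \eqref{small}, this series and its Euler product converge absolutely and uniformly for $|z|\le\frac16$. Put $w=p^z$. Since $G_p(w,w,1/w)=(1+1/p)^2$, the Euler factor of $D$ at $p$, including the factor $(1-1/p^2)^2$ from $\kappa^2$, is
\[
\Big(1-\frac1p\Big)^2F_p\Big(w,w,\frac1w\Big)
=\frac1{p^2}\Big((p-1)^2+2(p-w)+\frac{w^2+p(p-2)w}{(p-1)^2}\Big).
\]
Using $p(p-2)=(p-1)^2-1$, we obtain
\begin{equation}\label{D}
D(z)=\prod_p\bigg(1-\frac{p^z-1}{p^2}\Big(1-\frac{p^z}{(p-1)^2}\Big)\bigg).
\end{equation}
Every factor equals $1$ at $z=0$, and therefore
\[
D(0)=1,\qquad D'(0)=-\sum_p\frac{(p-2)\log p}{p(p-1)^2}.
\]
Substituting \eqref{quadratic} into \eqref{E} now gives
\[
E=-\frac14L^2+\Big(\alpha-\frac12D'(0)\Big)L+C+O\Big(\frac{y^2}N\Big)+O\Big(\frac{\log(2N)}{\sqrt y}\Big),
\]
with $C=\beta+\alpha D'(0)-\frac14D''(0)$. As $\alpha-\frac12D'(0)=c$, this and \eqref{identity} prove Theorem \ref{main}. \qed

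\section{Proof of Theorem \ref{beyond}}

Collect the terms with $ab/d=n$ to write $D(z)=\sum_n g(n)n^z$, and let $M(x)=\sum_{n\le x}ng(n)$. By \eqref{D},
\[
D(z)=\sum_m\frac{\mu(m)}{m^2}m^z\cdot\prod_p\Big(1+\frac{1+p^z(p^z-1)(p-1)^{-2}}{p^2-p^z}\Big).
\]
Expand each factor of the product in powers of $p^z$. At $z=1$ the absolute values of its terms sum to $1+O(p^{-2})$, so the product is a series $\sum_j g_1(j)j^z$ with $\sum_j j|g_1(j)|<\infty$. The prime number theorem, in the form $\sum_m\mu(m)/m=0$, and dominated convergence give
\[
M(x)=\sum_j jg_1(j)\sum_{m\le x/j}\frac{\mu(m)}m\longrightarrow0\qquad(x\to\infty).
\]

Let $t=y^2/N$, so that the main term of \eqref{E} is $\sum_n g(n)\rho_2(t/n)$. The function $u\rho_2(u)$ tends to $0$ with $u$. Its derivative $\theta(u)=\rho_2(u)-\rho_1(u)$ vanishes for $u\ge1$ and is $O(\log^2(2/u))$ for $u<1$. Hence
\[
t\sum_n g(n)\rho_2(t/n)=\sum_n ng(n)\int_0^{t/n}\theta(u)\,du=\int_0^1\theta(u)M(t/u)\,du,
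\]
the interchange being justified by $\sum_n|g(n)|n^{1/6}<\infty$. The last integral tends to $0$ as $t\to\infty$. Under the hypotheses of the theorem the error in \eqref{E} is also $o(1/t)$, and so $N^2E=o(N^3/y^2)$. Finally $\mathcal T(y)\ge\sum_{q>y}\mu(q)^2q^{-3}\gg y^{-2}$ by \eqref{sqfree}, and Theorem \ref{beyond} follows from \eqref{identity}. \qed

\end{document}
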